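\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GW}{\mathbb{GW}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\Po}{\mathsf{Poin}}
\newcommand{\Pd}{\mathsf{Poin}^{\mathrm{dual}}}
\newcommand{\bei}{\varprojlim\!\!\!\!\!\!\!\!\varinjlim}
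\renewcommand{\bei}{\underset{\longleftrightarrow}{\lim}\,}
\newcommand{\Ia}{\operatorname{Ind}^a_{\mathbb{N}}}
\newcommand{\Pa}{\operatorname{Pro}^a_{\mathbb{N}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\Latt}{Latt}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{On Tate objects and the delooping of continuous hermitian $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Saito's delooping theorem to the hermitian $K$-theory of dualizable stable $\infty$-categories.
To a dualizable category with a quadratic refinement of a self-duality we attach a small Poincar\'e category of Tate objects, which deloops every localizing invariant after a shift of the duality.
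It follows that every such invariant extends uniquely from small to dualizable categories, as in Efimov's theorem for ordinary $K$-theory.
We compute the extension on sheaves over a locally compact Hausdorff space, and we prove the hermitian delooping for Beilinson's category of any exact category with duality.
We never assume that $2$ is invertible.
\end{abstract}

\section{Introduction}

Beilinson \cite{beilinson} associated with an exact category $\A$ an exact category $\bei\A$ of generalized Tate vector spaces.
Previdi conjectured that this construction deloops algebraic $K$-theory, and Saito proved the conjecture in the following form.

\begin{thm}[Saito \cite{saito}, 1.2]\label{saito}
The non-connective $K$-theory spectra satisfy $\KK(\A)\simeq\Omega\KK(\bei\A)$ for every exact category $\A$.
\end{thm}

Braunling, Groechenig and Wolfson \cite{bgw,index} removed the countability restriction on Tate objects and described the equivalence as an index map.
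Hennion \cite{hennion} carried the theorem over to small stable $\infty$-categories.
Since then the subject has grown in two directions.
Calm\`es et al.\ \cite{II,IV} use a lattice--Tate sequence to deloop the localizing invariants of \emph{small} Poincar\'e categories, such as Karoubi--Grothendieck--Witt theory $\GW$ and ultimately decorated $L$-theory $\LL$.
Efimov \cite{efimov} uses a Calkin construction to extend localizing invariants \emph{without duality} to dualizable categories.
These are large categories which may have no non-zero compact objects; sheaves on the real line are an example.
The two theories do not combine directly.
A duality exchanges ind- and pro-objects, so it does not act on the Calkin category, while the usual Tate objects are built from compact ones.

In this article we prove a delooping theorem which covers both directions at once.
A \emph{dualizable Poincar\'e category} is a dualizable stable category $\C$ with a quadratic functor $q:\C\to\Sp$ which preserves filtered colimits and whose bilinear part is a self-duality of $\C$.
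These form a category $\Pd$.
It contains the category $\Po$ of small idempotent complete Poincar\'e categories as its compactly generated objects.
We write $\C^{[n]}$ for $(\C,\Sigma^nq)$.
In section 2 we construct a functor $\Tate:\Pd\to\Po$.

\begin{thm}\label{main}
Let $\E$ be a stable category.
Restriction is an equivalence from the category of localizing invariants $\Pd\to\E$ to the category of localizing invariants $\Po\to\E$.
The unique extension $F^{\cont}$ of an invariant $F$ satisfies
\[
F^{\cont}(\C)\simeq\Omega F\bigl(\Tate(\C)^{[1]}\bigr),
\]
naturally in $F$ and $\C$.
\end{thm}

For compactly generated $\C$ the displayed formula is the delooping of \cite{II,IV}.
What is new, to our knowledge, is the general dualizable case, including the existence of $\GW^{\cont}$ and $\LL^{\cont}$.
For $F=\KK$, uniqueness identifies $F^{\cont}$ with Efimov's continuous $K$-theory.

The same method applies to Beilinson's category itself.
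A duality on $\A$ induces one on $\bei\A$.
Call a Poincar\'e structure $q$ on $D^b(\bei\A)$ with this duality \emph{continuous} if $\colim_nq(X_n)\to q(X)$ is an equivalence for every admissible ind-object $X=(X_1\hookrightarrow X_2\hookrightarrow\cdots)$ of $\A$.

\begin{thm}\label{exact}
Let $\A$ be an exact category with duality and $q$ a continuous Poincar\'e structure on $D^b(\bei\A)$.
For every localizing invariant $F$ on $\Po$,
\[
F\bigl(D^b(\A),q\bigr)\simeq\Omega F\bigl(D^b(\bei\A),\Sigma q\bigr).
\]
Every Poincar\'e structure on $D^b(\A)$ with the given duality has a continuous extension.
The quadratic, symmetric and genuine structures on $D^b(\bei\A)$ are continuous, and restrict to the corresponding structures on $D^b(\A)$.
\end{thm}

Theorem \ref{saito} is the case of $F=\GW$ and the hyperbolic category $\A\times\A^{\op}$.
The shift cannot be omitted.
If $\A$ consists of the finite-dimensional spaces over a field $k$ of characteristic not $2$, the theorem identifies $\pi_{-1}\Omega\GW(D^b(\bei\A))$ with the Witt group of $k$, whereas $\pi_{-1}\GW(k)=0$.

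\subsection*{Applications to negative Grothendieck--Witt groups and to sheaves}

Drinfeld \cite{drinfeld} identified $K_{-1}$ of a ring with $K_0$ of its Tate modules, and Saito extended this to all negative degrees.
On $\Po$ the group $\pi_0\GW$ is the Grothendieck--Witt group $\mathrm{GW}_0$, and $\LL(T^{[1]})\simeq\Sigma\LL(T)$; see \cite{IV}.
Theorem \ref{main} therefore gives, for every dualizable Poincar\'e category $\C$ and every $n\geq1$,
\[
\pi_{-n}\GW^{\cont}(\C)\cong\mathrm{GW}_0\bigl(\Tate^n(\C)^{[n]}\bigr),
\qquad
\LL^{\cont}(\C)\simeq\LL(\Tate(\C)).
\]
It also extends the fibre sequence $\KK_{hC_2}\to\GW\to\LL$ of \cite{IV} to dualizable categories.

For a locally compact Hausdorff space $X$, the category $\Shv(X;\C)$ of $\C$-valued sheaves is a dualizable Poincar\'e category (see section 5).
We prove the hermitian analogue of Efimov's formula \cite[Theorem 0.2]{efimov}.

\begin{thm}\label{sheaves}
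Let $\E$ be a presentable stable category and $F:\Po\to\E$ a localizing invariant which preserves filtered colimits.
For every locally compact Hausdorff space $X$ and every $\C\in\Pd$,
\[
F^{\cont}(\Shv(X;\C))\simeq\Gamma_c\bigl(X,F^{\cont}(\C)\bigr).
\]
\end{thm}

For example, $F^{\cont}(\Shv(\mathbb{R}^n;\C))\simeq\Omega^nF^{\cont}(\C)$.
Efimov also allows a presheaf of coefficient categories; we treat only constant coefficients.

\subsection*{Organization and conventions}

Section 2 introduces $\Pd$ and defines $\Tate(\C)$.
Theorem \ref{main} is proved in section 3 by means of a natural exact sequence
\[
\begin{CD}\C@>>>\Lc(\C)@>>>\Ind\Tate(\C)^{[1]}\end{CD}
\]
whose middle term is compactly generated and has vanishing invariants.
This sequence adapts the lattice--Tate sequence of \cite{II,IV}, with Efimov's embedding $\C\to\Ind(\C^{\omega_1})$ in place of the compact objects.
Theorems \ref{exact} and \ref{sheaves} are proved in sections 4 and 5.

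Categories other than exact categories are $\infty$-categories, and $\hom$ denotes the mapping spectrum.
Small stable categories, including $D^b(\A)$, are taken idempotent complete.
Small categories are generated as thick subcategories, and large ones as localizing subcategories.
Our quadratic functors are \emph{covariant}.
Thus a small Poincar\'e category is a small stable category $T$ with a reduced $2$-excisive functor $q:T\to\Sp$ whose cross effect has the form $b(x,y)=\hom(Dx,y)$ for an equivalence $D:T^{\op}\to T$.
In the convention of \cite{I} this is $(T^{\op},q)$, which $D$ identifies with $(T,qD)$.
For any quadratic functor there is a fibre sequence
\begin{equation}\label{linear}
b(x,x)_{hC_2}\to q(x)\to\ell(x)
\end{equation}
with $\ell$ exact \cite[\S1.1]{I}.

\section{The category $\Tate(\C)$}

\subsection{Dualizable Poincar\'e categories}

A functor $f$ of presentable stable categories is \emph{strongly continuous} if it has a right adjoint $f^R$ which preserves colimits.
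We use the following facts from \cite{efimov}.
Retracts of dualizable categories along colimit-preserving functors are dualizable.
A dualizable category $\C$ is $\omega_1$-compactly generated, and the colimit functor $k:\Ind(\C^{\omega_1})\to\C$ has a fully faithful left adjoint $\hat y$.
If $\C$ is compactly generated, $\hat y(c)$ is the presentation of $c$ as an ind-object of compact objects.
Strongly continuous functors preserve $\omega_1$-compact objects and commute with $\hat y$.

\begin{df}
A \emph{dualizable Poincar\'e category} is a dualizable category $\C$ with a reduced $2$-excisive functor $q:\C\to\Sp$ preserving filtered colimits, whose cross effect $b$ induces an equivalence $\C\to\Fun^L(\C,\Sp)$, $x\mapsto b(x,-)$.
A \emph{Poincar\'e functor} $(\C,q)\to(\C',q')$ is a strongly continuous functor $f$ with a transformation $\eta:q\to q'f$ such that the composite
\begin{equation}\label{P}
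b(f^Rz,x)\xrightarrow{\ \eta\ }b'(ff^Rz,fx)\longrightarrow b'(z,fx)
\end{equation}
is an equivalence for all $x\in\C$ and $z\in\C'$.
\end{df}

For $T\in\Po$ we extend $q$ to $\Ind T$ by filtered colimits.
Since $\Fun^L(\Ind T,\Sp)=\Ind(T^{\op})$, this gives exactly the compactly generated objects of $\Pd$.
For compact $x$ the map \eqref{P} is $\hom(fDx,z)\to\hom(D'fx,z)$, so the condition says that $f$ preserves the duality.
Hence $\Ind:\Po\to\Pd$ is fully faithful, and we often suppress it.

Call a localizing subcategory $\A$ of $\B\in\Pd$ \emph{admissible} if its inclusion is strongly continuous.
There is then a fibre sequence $\kappa\to\id\to\lambda$ of colimit-preserving endofunctors of $\B$, with $\kappa$ taking values in $\A$ and $\lambda$ in $\A^\perp=\ker\kappa$.
We call $\A$ a \emph{Poincar\'e subcategory} if moreover $b(\A,\A^\perp)=0$.
In that case we write $\B/\A$ for $\A^\perp$ with the restriction of $q$.

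\begin{lemma}\label{quot}
Let $\A\subset\B$ be a Poincar\'e subcategory.
Then $\A\to\B\xrightarrow{\lambda}\B/\A$ is a cofibre sequence in $\Pd$, and $\B/\A$ is compactly generated if $\B$ is.
If $\B$ is in turn a Poincar\'e subcategory of $\M$, then $\B/\A$ is a Poincar\'e subcategory of $\M/\A$ with quotient $\M/\B$.
\end{lemma}

\begin{proof}
Both $\A$ and $\A^\perp$ are retracts of $\B$, hence dualizable.
If $b(\A,y)=0$, then $\kappa y$ pairs trivially with $\A$ and with $\A^\perp$, so $\kappa y=0$.
Thus $\A^\perp$ is the annihilator of $\A$, and likewise $\A$ is the annihilator of $\A^\perp$.
Precomposition with $\kappa$ identifies $\Fun^L(\A,\Sp)$ with the functors on $\B$ which kill $\A^\perp$, that is, with the $b(y,-)$ for $y\in\A$.
So $\A$ lies in $\Pd$, and the same argument with $\lambda$ applies to $\A^\perp$.
For the inclusion of $\A$ and for $\lambda$, condition \eqref{P} is just $b(\A,\A^\perp)=0$.

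A Poincar\'e functor $g$ on $\B$ which kills $\A$ factors uniquely as $g'\lambda$, and $g'$ has the same right adjoint as $g$.
Restriction to $\A^\perp$ is left adjoint to precomposition with $\lambda$, so a transformation $q\to q'g'\lambda$ amounts to a transformation $q|_{\A^\perp}\to q'g'$.
Condition \eqref{P} for $g'$ is a special case of that for $g$.
This proves the cofibre property.
The strongly continuous localization $\lambda$ takes compact generators to compact generators.
Finally, the coreflection of $\M$ onto $\B$ restricts to a coreflection of $\M/\A$ onto $\B/\A$, with kernel $\M/\B$.
\end{proof}

An \emph{embedding} is a Poincar\'e functor with $f$ fully faithful and $\eta$ invertible.
By \eqref{P} it is an equivalence onto a Poincar\'e subcategory.
A sequence is \emph{exact} if it is equivalent to one of the form $\A\to\B\to\B/\A$.
Precomposition with $\lambda^R$ is left Kan extension along $\lambda$, so the exact sequences in $\Po$ are the Poincar\'e--Karoubi sequences of \cite{II}.
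A \emph{localizing invariant} on $\Po$ or $\Pd$ is a functor to a stable category which takes $0$ to $0$ and exact sequences to fibre sequences.
On $\Po$ these are the Karoubi-localizing functors of \cite{II,IV}.

\subsection{Definition of $\Tate(\C)$}

Let $\C\in\Pd$ and put $E=\C^{\omega_1}$.
Consider the functor
\[
r:\C\to\Fun^{\mathrm{ex}}(E,\Sp)=\Ind(E^{\op})=\Pro(E)^{\op},\qquad c\mapsto b(c,-)|_E .
\]
It is identified with $k^*:\Fun^L(\C,\Sp)\to\Fun^L(\Ind E,\Sp)$, whose right adjoint is $\hat y^*$.
Hence $r$ is fully faithful and strongly continuous.
For $x\in E$ let $x^*\in\Pro(E)$ be the object corresponding to $r(x)$, so that $\hom(x^*,e)=b(x,e)$ for $e\in E$.
Let $E^*$ be the full subcategory of these objects.
We extend $q|_E$ to the quadratic functor on $\Pro(E)$ which preserves cofiltered limits.
Its cross effect, still denoted $b$, preserves cofiltered limits in each variable.

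\begin{df}
The category $\Tate(\C)$ is the thick subcategory of $\Pro(E)$ generated by $E$ and $E^*$, with the restriction of $q$.
\end{df}

If $\C=\Ind C$, then $E$ and $E^*$ consist of the countable ind- and pro-objects of $C$, and we recover the countable version of Hennion's category \cite{hennion}.

\begin{lemma}\label{tate}
The category $\Tate(\C)$ is Poincar\'e, and its duality exchanges $x$ and $x^*$ for $x\in E$.
The construction is a functor $\Pd\to\Po$ which preserves embeddings.
\end{lemma}

\begin{proof}
For $x\in E$ there is an equivalence $\hom(x^*,-)\simeq b(x,-)$ on $\Pro(E)$, because both sides preserve cofiltered limits and they agree on $E$.
Let $u_x\in\Omega^\infty b(x,x^*)$ correspond to the identity of $x^*$.
It also induces a map $\hom(x,-)\to b(x^*,-)$.
At $e\in E$ this is the map $\hom(x,e)\to\hom(e^*,x^*)$ given by $r$, which is an equivalence.
So it is an equivalence on $\Pro(E)$.
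The objects $Z$ for which $b(Z,-)$ is corepresented by a Tate object $DZ$ form a thick subcategory, which therefore contains $\Tate(\C)$.
We have just seen that the biduality map is invertible on $E$.
Hence it is invertible on $E^*=DE$, and so on $\Tate(\C)$.

The pair $(\Pro(E),q)$ is functorial in $(\C,q)$.
For a Poincar\'e functor $f$, the functor $\Pro(f)$ acts on $\Fun^{\mathrm{ex}}(E,\Sp)$ by left Kan extension $f_!$.
For $z\in E'$ we have
\[
\bigl(f_!\,b(x,-)\bigr)(z)=\colim_{e\in E_{/f^Rz}}b(x,e)=b(x,f^Rz)\xrightarrow{\ \sim\ }b'(fx,z)
\]
by \eqref{P}.
Thus the map $(fx)^*\to f(x^*)$ defined by $\eta(u_x)$ is an equivalence.
It follows that $\Pro(f)$ preserves Tate objects, and that the comparison map $D'f\to fD$ is invertible on $E$.
The comparison map at $Dx$ is dual to that at $x$, so it is invertible on $E^*$ as well, and therefore everywhere.
If $f$ is fully faithful and $\eta$ is invertible, the same holds after passing to pro-objects.
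\end{proof}

The next lemma replaces the fact that a compact object is both an ind-object and a pro-object.

\begin{lemma}\label{both}
Inside $\Ind\Tate(\C)$, the subcategory $\hat y(\C)\subset\Ind(E)$ is also contained in $\Ind(E^*)$.
\end{lemma}

\begin{proof}
Put $T=\Tate(\C)$.
Since $r$ is strongly continuous, $\Ind(r)(\hat yc)\simeq\hat y(rc)$.
The right side is an ind-object of compact objects of $\Ind(E^{\op})$, that is, of objects of $E^{\op}$.
The equivalence $D:T\to T^{\op}$ restricts to $r$ on $E$, so $\Ind(D)$ carries $\hat yc$ into $\Ind(E^{\op})\subset\Ind(T^{\op})$.
The preimage of $E^{\op}$ under $D$ is $E^*$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need one result of hermitian $K$-theory.
A thick subcategory $L$ of $T\in\Po$ is \emph{Lagrangian} if $q$ vanishes on $L$, and $L$ and $DL$ generate $T$.
Let $\Hyp(L)$ denote the hyperbolic Poincar\'e category $L\times L^{\op}$.

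\begin{thm}[Calm\`es et al.\ \cite{II}, \S3.2]\label{isotropic}
If $L\subset T$ is Lagrangian, then $F(T)\simeq F(\Hyp L)$ for every localizing invariant $F$ on $\Po$.
\end{thm}

\noindent\textit{Remark}.
Our hypotheses give $\hom(DL,L)=b(L,L)=0$, so $L$ and $DL$ form a semi-orthogonal decomposition of $T$.
Thus the inclusion of $L$ has a left adjoint and $L$ is its own annihilator, as \cite{II} requires.
The isotropic decomposition theorem there applies to all group-like additive functors to spaces, in particular to $\operatorname{Map}(e,F(-))$ for every $e\in\E$.
Note also that $F\circ\Hyp$ is a localizing invariant of small stable categories.
It therefore vanishes on every \emph{flasque} category, that is, one with an exact endofunctor $S\simeq\id\oplus S$.

\begin{df}
A \emph{polarization} of $T\in\Po$ consists of a thick subcategory $I\subset T$ and an admissible subcategory $\C\subset\Ind T$, with coreflection $\kappa$, such that:
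\begin{itemize}
\item[(1)] $I$ is flasque, and $I$ and $DI$ generate $T$;
\item[(2)] $\C$ is contained in both $\Ind(I)$ and $\Ind(DI)$;
\item[(3)] $q(\kappa X)\to q(X)$ is an equivalence for every $X\in I$.
\end{itemize}
\end{df}

Given a polarization, let $\Latt$ be the category of arrows $W\to X$ in $T$ with $X\in I$ and fibre $P\in DI$.
One thinks of $P$ as a lattice in $W$.
We set
\[
q_{\Latt}(W\to X)=\cofib\bigl(q(W)\to q(X)\bigr).
\]
On all arrows of $T$ this is the metabolic structure of \cite[\S2.3]{I}, shifted once.
Its duality takes $W\to X$ to the desuspension of $DW\to DP$, and so preserves $\Latt$.
The functor $\pi(W\to X)=W$ is a Poincar\'e functor $\Latt\to T^{[1]}$.

\begin{lemma}\label{polar}
For any polarization, $\C$ is a Poincar\'e subcategory of $\Ind T$, and the sequence
\[
\C\xrightarrow{\ \iota\ }\Ind\Latt\xrightarrow{\ \pi\ }\Ind T^{[1]},\qquad\iota(c)=(0\to c),
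\]
is exact.
Every localizing invariant vanishes on $\Latt$.
\end{lemma}

\begin{proof}
Condition (3) extends to $\Ind(I)$ by filtered colimits, and passes to cross effects.
So if $N\in\Ind(I)$ and $\kappa N=0$, then
\begin{equation}\label{vanish}
q(N)=0,\qquad b(\Ind(I),N)=0,\qquad\hom(\Ind(DI),N)=0,
\end{equation}
where the last equality follows from the second by duality.

Let $c\in\C$, and let $Z\in\Ind T$ satisfy $\kappa Z=0$.
Form the fibre sequence $N\to Z\to Z'$ with $N\in\Ind(I)$ and $\hom(I,Z')=0$.
Since $\C\subset\Ind(I)$ we have $\kappa N=\kappa Z=0$, so $b(c,N)=0$ by \eqref{vanish}.
Since $b(DI,Z')=0$ and $c\in\Ind(DI)$, we also have $b(c,Z')=0$.
Hence $b(c,Z)=0$, and $\C$ is a Poincar\'e subcategory.

Every arrow $W\to X$ with fibre $P$ is an extension of $\id_X$ by $P\to0$.
It follows that $\Ind\Latt$ is the category of arrows in $\Ind T$ with $X\in\Ind(I)$ and $P\in\Ind(DI)$.
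By (2) it contains $\iota(\C)$.
The functor $\iota$ is fully faithful and preserves $q$.
Its right adjoint is $(W\to X)\mapsto\kappa X$, which preserves colimits.
The pairing of $\iota c$ with $W\to X$ is $b(c,X)$, which vanishes if $\kappa X=0$.
So $\iota$ is an embedding, and the quotient consists of the arrows with $\kappa X=0$.

Let $W\to X$ be such an arrow.
For any $W'\to X'$ in $\Ind\Latt$, with fibre $P'$, the mapping spectrum from $W'\to X'$ to $W\to X$ is
\[
\hom(W',W)\times_{\hom(W',X)}\hom(X',X).
\]
This is $\hom(W',W)$, since $\hom(P',X)=0$ by \eqref{vanish}.
Likewise $q_{\Latt}(W\to X)\to\Sigma q(W)$ is an equivalence, since $q(X)=0$.
So $\pi$ induces an embedding of the quotient into $\Ind T^{[1]}$.
As $\pi\iota=0$, its image is that of $\pi$.
This contains $I$ and $DI$, so it is everything.

Finally, the arrows $\id_X$ with $X\in I$ form a Lagrangian of $\Latt$, whose dual consists of the arrows $P\to0$.
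Theorem \ref{isotropic} and (1) give $F(\Latt)\simeq F(\Hyp I)=0$.
\end{proof}

For $\C\in\Pd$, the pair $(E,\hat y(\C))$ is a polarization of $\Tate(\C)$.
Indeed, $E$ has countable sums, so (1) holds, and (2) is Lemma \ref{both}.
On $\Ind(E)$ the quadratic functor is $q\circ k$ and the coreflection is $\hat yk$.
Since $k\hat y\simeq\id$, this gives (3), and shows that $k$ identifies $\hat y(\C)$ with $(\C,q)$.
Writing $\Lc(\C)=\Ind\Latt$ and $\T(\C)=\Ind\Tate(\C)^{[1]}$, we obtain an exact sequence
\begin{equation}\label{res}
\C\to\Lc(\C)\to\T(\C).
\end{equation}
It is natural in $\C$: Poincar\'e functors preserve the full subcategories $E$, $E^*$ and $\hat y(\C)$, and $k$ is natural.
By Lemma \ref{tate}, the functor $\Lc$ preserves embeddings.

\begin{lemma}\label{localizing}
If $F$ is a localizing invariant on $\Po$, then $G=F\circ\T$ is a localizing invariant on $\Pd$.
\end{lemma}

\begin{proof}
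Clearly $G(0)=0$.
For an embedding $\A\subset\B$ put $\mathcal{W}(\A,\B)=\Lc(\B)/\A$.
By Lemma \ref{quot} this is compactly generated and functorial in the pair, and $\mathcal{W}(\A,\A)=\T(\A)$.
The chain $\A\subset\Lc(\A)\subset\Lc(\B)$ gives an exact sequence
\[
\T(\A)\to\mathcal{W}(\A,\B)\to\Lc(\B)/\Lc(\A)
\]
of compactly generated categories.
Since $F$ vanishes on $\Lc(\A)$ and $\Lc(\B)$, it vanishes on the last term.
Thus
\begin{equation}\label{pair}
G(\A)\xrightarrow{\ \sim\ }F(\mathcal{W}(\A,\B)).
\end{equation}

Let $\A\to\B\to\C$ be exact, and suppose first that $\B$ is compactly generated.
Then so is $\C$, and we have a map of exact sequences of compactly generated categories
\[
\begin{CD}
\B/\A@>>>\mathcal{W}(\A,\B)@>>>\mathcal{W}(\B,\B)\\
@V{\sim}VV@VVV@VVV\\
\C@>>>\mathcal{W}(0,\C)@>>>\mathcal{W}(\C,\C).
\end{CD}
\]
So $F$ makes the right square cartesian.
That square receives a map from the square with corners $\mathcal{W}(\A,\A)$, $\mathcal{W}(\B,\B)$, $\mathcal{W}(0,0)$, $\mathcal{W}(\C,\C)$.
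By \eqref{pair} this map becomes an equivalence under $F$.
Hence $G(\A)\to G(\B)\to G(\C)$ is a fibre sequence.

In general, embed $\B$ in the compactly generated category $\M=\Lc(\B)$ and consider
\[
\begin{CD}
\A@>>>\B@>>>\M\\
@VVV@VVV@VVV\\
0@>>>\C@>>>\M/\A\\
@.@VVV@VVV\\
@.0@>>>\M/\B.
\end{CD}
\]
The top rectangle, the right rectangle and the bottom square are exact sequences with compactly generated middle terms.
So $G$ makes them cartesian.
By pasting, it makes the top right square cartesian, and then the top left square.
\end{proof}

We can now conclude.
By Lemma \ref{localizing}, $F\mapsto\Omega F\T$ is a functor from localizing invariants on $\Po$ to localizing invariants on $\Pd$.
If $\C$ is compactly generated, then \eqref{res} lies in $\Po$ and gives $\Omega F\T(\C)\simeq F(\C)$, naturally in $F$ and $\C$.
If $F'$ is a localizing invariant on $\Pd$, then \eqref{res} gives $\Omega F'\T(\C)\simeq F'(\C)$ for all $\C$, again naturally.
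So this functor is inverse to restriction, and Theorem \ref{main} follows.

\section{Proof of Theorem \ref{exact}}

Let $\A$ be an exact category with duality.
Objects of $\bei\A$ are represented by admissible diagrams $(X_{i,j})_{i\leq j}$ in $\A$, and the dual diagram has entries $DX_{-j,-i}$.
This duality exchanges the subcategories $\Ia\A$ and $\Pa\A$ of admissible ind- and pro-objects.
We take the following facts from \cite[\S\S2--3]{saito}.
\begin{itemize}
\item[(a)] The category $\bei\A$ is a full subcategory of $\Ind\Pro\A$. Each of its objects is an extension of an object of $\Ia\A$ by an object of $\Pa\A$.
\item[(b)] The embeddings $\A\subset\Ia\A$ and $\Pa\A\subset\bei\A$ are left $s$-filtering. In particular, for any admissible epimorphism $U\twoheadrightarrow W$ with $W$ in the subcategory, some composite $W'\to U\to W$ is an admissible epimorphism in the subcategory.
\item[(c)] The category $\Ia\A$ has an exact endofunctor $S\cong\id\oplus S$.
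\end{itemize}
By (b) and \cite[Theorem 12.1]{keller}, both embeddings and their duals are fully faithful on bounded derived categories.
So we have thick subcategories
\[
C=D^b(\A),\qquad I=D^b(\Ia\A),\qquad DI=D^b(\Pa\A)
\]
of $T=D^b(\bei\A)$, with $C\subset I\cap DI$.
Let $\kappa$ and $\rho$ be the coreflections of $\Ind T$ onto $\Ind C$ and $\Ind(DI)$.
Below, $X=(X_n)$ and $X'=(X'_n)$ denote objects of $\Ia\A$.

\begin{lemma}\label{ext}
We have $\rho X\simeq\kappa X\simeq\colim_nX_n$ in $\Ind T$, and $b(X',X)\simeq\colim_nb(X'_n,X_n)$.
\end{lemma}

\begin{proof}
For $W\in\Pa\A$ put $G(W)=\colim_n\hom(W,X/X_n)$.
We claim that $G=0$.
Its positive homotopy groups vanish, as there are no negative Ext groups.
Also $\pi_0G=0$, because by (a) a map $W\to X/X_n$ factors through some $X_m/X_n$.
Let $i<0$, assume $\pi_{i+1}G=0$, and take $\xi\in\pi_iG(W)$.
It is represented by a class in $\operatorname{Ext}^{-i}(W,X/X_n)$, which is killed by some admissible epimorphism onto $W$.
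By (b), $\xi$ dies on $W'$ for some short exact sequence $W''\hookrightarrow W'\twoheadrightarrow W$ in $\Pa\A$.
So it comes from $\pi_{i+1}G(W'')=0$.
The claim follows by descending induction.

Thus $\colim_n\hom(W,X_n)\simeq\hom(W,X)$, which is the first assertion.
Taking $W=DX'$ gives $b(X',X)\simeq\colim_nb(X',X_n)$, and the second assertion follows by symmetry.
\end{proof}

Let $q$ be continuous.
We check that $(I,\Ind C)$ is a polarization of $(T,q)$.
Condition (1) follows from (a) and (c), and (2) is clear.
The cofibre of $q\kappa\to q$ is a quadratic functor on $I$.
Its cross effect vanishes by Lemma \ref{ext}, so it is exact.
It vanishes on $\Ia\A$ by continuity, and hence on $I$.
This is (3), and Lemma \ref{polar} gives $F(C,q)\simeq\Omega F(T,\Sigma q)$.

It remains to produce continuous structures.
Let $\Lambda^s\in\Ind T$ be defined by $\hom(DV,\Lambda^s)=b(V,V)^{tC_2}$ for $V\in T$.
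By \cite[\S1.3]{I}, the Poincar\'e structures with the given duality correspond to the maps $\Lambda\to\Lambda^s$ in $\Ind T$, through
\[
q_\Lambda(V)=\hom(DV,\Lambda)\times_{b(V,V)^{tC_2}}b(V,V)^{hC_2}.
\]
Restriction to $C$ corresponds to applying $\kappa$.
The quadratic and symmetric structures are given by $\Lambda=0$ and $\Lambda=\Lambda^s$.
The genuine structures are given by $\Lambda=\tau_{\geq m}\Lambda^s$ for $m\in\mathbb{Z}$, where we use the $t$-structure whose connective part is generated by $\bei\A$ under colimits and extensions.
(See \cite{ms} for their relation to the classical Grothendieck--Witt theory of exact categories.)

By Lemma \ref{ext},
\begin{equation}\label{cont}
\hom(DX,\Lambda)\simeq\colim_n\hom(DX_n,\Lambda)\qquad\text{for }\Lambda\in\Ind C,
\end{equation}
since this holds for $\Lambda\in\A$ and both sides preserve colimits.
Together with \eqref{linear} and Lemma \ref{ext}, this shows that $q_\Lambda$ is continuous if and only if $\kappa\Lambda\simeq\rho\Lambda$, that is, if and only if $\rho\Lambda\in\Ind C$.
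In particular every $\Lambda\in\Ind C$ over $\kappa\Lambda^s$ defines a continuous structure on $T$.
This extends all structures from $C$, and includes the quadratic one.
The symmetric structure is continuous because homotopy fixed points commute with filtered colimits of coconnective spectra, such as the $b(X_n,X_n)$.

For the genuine structures, give $\Ind C$ and $\Ind(DI)$ the $t$-structures generated by $\A$ and $\Pa\A$.
The functor $\rho$ is left $t$-exact by definition.
It is right $t$-exact because it preserves colimits, fixes $\Pa\A$, and takes $X$ to $\colim_nX_n$.
The inclusion $\Ind C\to\Ind(DI)$ is right $t$-exact by definition and left $t$-exact by \eqref{cont}.
Hence $\rho\tau_{\geq m}\Lambda^s\simeq\tau_{\geq m}\kappa\Lambda^s$, where the right side is formed in $\Ind C$.
So the genuine structures are continuous and restrict to the genuine structures.
This proves Theorem \ref{exact}.

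\section{Proof of Theorem \ref{sheaves}}

All spaces in this section are locally compact Hausdorff.
We have $\Shv(X;\C)=\Shv(X;\Sp)\otimes\C$, and we use the operations $f^*$ and $f_!$ and the projection formula freely \cite{volpe}.
Verdier duality says that $\Gamma_c(X,-\otimes-)$ is a self-duality of $\Shv(X;\Sp)$ \cite[\S5.5.5]{HA}.

For a presheaf $\F$ with values in $\C$, let $\tilde q\F$ be the sheafification of $U\mapsto q(\F(U))$.
The same construction applied to $\ell$ and $b$ gives $\id\otimes\ell$ and the tensor product $\tilde b$ of the multiplication of $\Shv(X;\Sp)$ with $b$.
These depend only on the sheafification of $\F$, so by \eqref{linear} the same is true of $\tilde q\F$.
Thus $\tilde q$ is a quadratic functor on sheaves which preserves filtered colimits.
It commutes with inverse images, since for presheaves these are computed by filtered colimits.
We equip $\Shv(X;\C)$ with
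\[
q_X(\F)=\Gamma_c(X,\tilde q\F).
\]
Its cross effect $b_X=\Gamma_c\tilde b$ is the tensor product of two self-dualities, so $\Shv(X;\C)\in\Pd$.

For a proper map $f$, the unit $\id\to f_*f^*$ makes $f^*$ a Poincar\'e functor; condition \eqref{P} is the projection formula.
It is an embedding when this unit is invertible, for instance for a projection whose fibre is a cube.
Let $j:U\to X$ be open with closed complement $i:Z\to X$.
Restricting to $U$ and to $Z$ shows that $\tilde qj_!\simeq j_!\tilde q$, $\tilde qi_*\simeq i_*\tilde q$ and $\tilde b(j_!-,i_*-)=0$.
So we have an exact sequence
\begin{equation}\label{openclosed}
\Shv(U;\C)\xrightarrow{\ j_!\ }\Shv(X;\C)\xrightarrow{\ i^*\ }\Shv(Z;\C).
\end{equation}

Let $F$ be as in the theorem, and put $H=F\circ\Hyp$.
Efimov \cite[Theorems 0.1 and 0.2]{efimov} extends $H$ to a localizing invariant $H^{\cont}$ of dualizable categories, and proves that
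\begin{equation}\label{efimov}
H^{\cont}(\Shv(X;\D))\simeq\Gamma_c(X,H^{\cont}(\D))
\end{equation}
for every dualizable $\D$.
By the uniqueness in Theorem \ref{main}, $H^{\cont}(\D)\simeq\Omega H(\Tate(\D))$ for $\D\in\Pd$.

\begin{lemma}\label{lagr}
Let $\D\in\Pd$, and let $\K\subset\D$ be an admissible subcategory on which $q$ vanishes and which contains its annihilator.
Then $F^{\cont}(\D)$ is a retract of $H^{\cont}(\D)$.
\end{lemma}

\begin{proof}
Put $E=\D^{\omega_1}$ and $T=\Tate(\D)$.
For $y\in\D$, self-duality gives a fibre sequence $y'\to y\to y''$ with $b(y',-)=b(y,\kappa-)$ and $b(y'',-)=b(y,\lambda-)$.
The object $y''$ annihilates $\K$, so it lies in $\K$.
The functor $b(y',-)$ is left Kan extended from $\K$, on which $b$ vanishes, so $\hom(y',\K)=0$.
Consequently $\hom(y'',-)\simeq\hom(y,\kappa-)$.
Thus if $y$ lies in $E$, so do $y''$ and $y'$.

Let $L=T\cap\Pro(E\cap\K)$, a thick subcategory on which $q$ vanishes.
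For $y\in E$ it contains $y''$.
It also contains $(y')^*$, because $E\cap\K=\K^{\omega_1}$ and so $b(y,\kappa-)|_E$ is left Kan extended from $E\cap\K$.
Then $DL$ contains $(y'')^*$ and $y'$.
So $L$ and $DL$ generate $T$, and $L$ is a Lagrangian of $T^{[1]}$.
Theorem \ref{isotropic} gives $F(T^{[1]})\simeq H(L)$.
This is a retract of $H(T)$, since the inclusion of $L$ has a left adjoint.
\end{proof}

The Lagrangian in the next proof is a form of Tamarkin's category \cite{tamarkin}, which also appears in \cite{efimov}.

\begin{lemma}\label{interval}
Pullback $\Shv(Y;\C)\to\Shv(Y\times[0,1];\C)$ induces an equivalence on $F^{\cont}$.
\end{lemma}

\begin{proof}
Pullback is a section of restriction to $Y\times\{1\}$.
By \eqref{openclosed} it suffices to show that $F^{\cont}$ vanishes on
\[
\D=\Shv(Y\times[0,\infty);\C)=\Shv([0,\infty);\C'),\qquad\text{where }\C'=\Shv(Y;\C).
\]
Since $H^{\cont}(\D)=0$ by \eqref{efimov}, we only need a subcategory as in Lemma \ref{lagr}.

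For an interval $J$ and $c\in\C'$, let $c_J$ be the constant sheaf on $J$, extended by zero.
Let $\K$ be generated by the $c_{[s,\infty)}$ and $\N$ by the $c_{(s,\infty)}$, for $s\geq0$ and $c\in\C'$.
Together they generate $\D$.
Every $\G\in\N$ satisfies $\Gamma([0,t],\G)=0$ for all $t$, because this functor preserves colimits and kills the generators.
Passing to limits gives $\Gamma([0,u),\G)=0$ for all $u\leq\infty$, whence $\hom(c_{[s,\infty)},\G)=0$.
So $\K$ is admissible and $\K^\perp=\N$.

We have $b(c_J,\G)=b_Y(c,\Gamma_c(J,\G))$, and constant sheaves on half-open intervals have no compactly supported cohomology.
Hence $b$ vanishes on $\K\times\K$, so $q|_\K$ preserves colimits.
It vanishes on the generators for the same reason, and therefore on $\K$.

Suppose that $\G$ annihilates $\K$.
Then so does $\G'=\lambda\G\in\N$, which means that $\Gamma_c([s,\infty),\G')=0$ for all $s$.
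The spectrum object $\Gamma_c((s,\infty),\G')$ is the fibre of $\Gamma_c([0,\infty),\G')\to\Gamma([0,s],\G')$, so it vanishes too.
Thus $\G'$ annihilates all generators of $\D$.
It is zero, and $\G\in\K$.
\end{proof}

\begin{lemma}\label{union}
If $\B\in\Pd$ is generated by a directed family of Poincar\'e subcategories $\A_\alpha$, then $\colim_\alpha F^{\cont}(\A_\alpha)\simeq F^{\cont}(\B)$.
\end{lemma}

\begin{proof}
Put $\M=\Lc(\B)$, and let $\lambda_\alpha$ and $\lambda$ be the reflections of $\M$ onto $\M/\A_\alpha$ and $\M/\B$.
For $m\in\M$, the object $\colim_\alpha\lambda_\alpha m$ is right orthogonal to every $\A_\alpha$, and the fibre of the map to it from $m$ lies in $\B$.
So it is $\lambda m$.
For compact objects $m,m'$ of $\M/\A_\alpha$ it follows that
\[
\colim_{\beta\geq\alpha}\hom(\lambda_\beta m,\lambda_\beta m')\simeq\hom(\lambda m,\lambda m'),\qquad
\colim_{\beta\geq\alpha}q(\lambda_\beta m)\simeq q(\lambda m).
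\]
The objects $\lambda m$ generate $\M/\B$.
By the description of colimits in \cite[\S6.1]{I}, $\M/\B$ is therefore the colimit of the $\M/\A_\alpha$ in $\Po$.
Apply $F$ and take fibres of the maps from $F(\M)$.
\end{proof}

The remaining reduction to cubes follows a pattern familiar from the case without duality; compare \cite{knp}.
Put $A=F^{\cont}(\C)$.
For any set $S$, the category $\Shv([0,1]^S;\C)$ is generated by the Poincar\'e subcategories $\Shv([0,1]^{S'};\C)$ with $S'\subset S$ finite.
Lemmas \ref{interval} and \ref{union} then show that the constant sheaf functor induces an equivalence
\begin{equation}\label{cube}
A\xrightarrow{\ \sim\ }F^{\cont}(\Shv([0,1]^S;\C)).
\end{equation}

Embed the one-point compactification $X^+$ in a cube $Q=[0,1]^S$.
For compact $K\subset Q$ put
\[
\Phi(K)=F^{\cont}\bigl(\Shv(Q;\C)/\Shv(Q\setminus K;\C)\bigr)\simeq F^{\cont}(\Shv(K;\C)).
\]
This is a contravariant functor of $K$ with $\Phi(\emptyset)=0$.
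It has Mayer--Vietoris squares, because by \eqref{openclosed} the maps $\Phi(K\cup K')\to\Phi(K')$ and $\Phi(K)\to\Phi(K\cap K')$ both have fibre $F^{\cont}(\Shv(K\setminus K';\C))$.
By Lemma \ref{union} it takes directed intersections to colimits.
Hence $\Phi(K)=\Gamma(K,\mathcal{H})$ for an $\E$-valued sheaf $\mathcal{H}$ on $Q$ \cite[\S7.3.4]{HTT}.
The map $A\to\Phi(Q)$ defines a map from the constant sheaf with value $A$ to $\mathcal{H}$, and so natural maps
\[
\Gamma(K,A)\to\Phi(K).
\]
By \eqref{cube} this is an equivalence when $K$ is a product of closed intervals.
Such products, with the empty set, are closed under intersection, so by Mayer--Vietoris it is an equivalence on their finite unions.
Every compact subset of $Q$ is a directed intersection of such unions, so it is always an equivalence.

By \eqref{openclosed}, $F^{\cont}(\Shv(X;\C))$ is the fibre of $\Phi(X^+)\to\Phi(\{\infty\})$.
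This is the fibre of $\Gamma(X^+,A)\to A$, namely $\Gamma_c(X,A)$, and Theorem \ref{sheaves} is proved.

\end{document}
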